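\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Detailed balance as the condition for the vanishing of the electro-optic effect in chiral isotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a microscopic Hamiltonian, we determine when damping gives rise to a linear electro-optic effect in a chiral isotropic medium. For weak damping by Gaussian baths of arbitrary spectrum, the effect is expressed, with a bound on the error, through the net probability currents between the molecular levels. It is absent for every molecule if and only if the radiation is Planckian and the collisions obey detailed balance at the same temperature. Radiative damping alone can therefore produce the effect in isotropic unpolarized light with any other spectrum. We also solve a model of collisional dephasing for arbitrary coupling strength. For the stochastic model that was thought to give an exponentially small effect, the effect falls off only as the inverse fourth power of the transition frequency.
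\end{abstract}
\maketitle

Whether a medium of randomly oriented chiral molecules can exhibit a linear electro-optic effect (EOE) has become a test case for the treatment of damping in nonlinear optics \cite{andrews,buck,stedman,bsm}. Spatial symmetry does not forbid the effect. Let $N$ be the number density, and let $\alpha_{ij}(\omega)$ be the polarizability of one molecule in a static field $\bm E$. We use the electric-dipole approximation, take the orientations to be fixed, and set $\hbar=1$. To first order in $\bm E$, the orientational average of $N\alpha_{ij}$ is
\begin{equation}
\chi_{ij}=\chi_0\delta_{ij}+\chi_{\rm EO}\,\epsilon_{ijk}E_k ,\qquad
\chi_{\rm EO}=\frac N6\,\epsilon_{ijk}\left.\frac{\partial\alpha_{ij}}{\partial E_k}\right|_{\bm E=0}.
\label{def}
\end{equation}
The EOE is thus an electric analog of the Faraday effect, and it requires $\alpha_{ij}\neq\alpha_{ji}$. If constant damping rates are inserted in the density-matrix equations, $\chi_{\rm EO}$ does not vanish \cite{kauranen}, because it acquires terms proportional to
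\begin{equation}
\frac{1}{\omega_{ng}-i\gamma_{ng}}-\frac{1}{\omega_{ng}+i\gamma_{ng}} .
\label{bracket}
\end{equation}
Agarwal and Boyd \cite{ab} pointed out that the damping in Eq.~(\ref{bracket}) must be evaluated at the frequency of the static field. They concluded that radiative damping in the vacuum gives no EOE, and they estimated that collisional dephasing gives an exponentially small one.

Later work has clarified the sign and the frequency dependence of the damping terms \cite{milonni,mukamel}. It is also known that time-reversal invariance forbids the EOE in thermal equilibrium \cite{andrews,stedman,davila}, where $\alpha_{ij}=\alpha_{ji}$ is an Onsager relation \cite{onsager}. This argument says nothing about a molecule whose surroundings are out of equilibrium. Such is the case for an illuminated sample, and also for the collision model of Ref.~\cite{ab}. Some related nonequilibrium effects are known. An electric Faraday effect has been predicted for conducting chiral liquids \cite{baranova}, and a torque for chiral bodies that are not in equilibrium with the radiation \cite{milton}. The imaginary part of a steady-state coherence is known to measure a flux \cite{flux}, and such fluxes enter the linear response \cite{zhang}. For classical Markov processes the asymmetry of cross-correlations is controlled by the probability currents \cite{vanvu}. To our knowledge, however, the value of $\chi_{\rm EO}$ for general baths has not been found, nor has a necessary condition for its vanishing.

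We obtain both below. We first solve a model of collisional dephasing to all orders in the coupling [Eq.~(\ref{exact})]. We then show that, for a weakly damped multilevel molecule, $\alpha_{ij}-\alpha_{ji}$ is linear in the amounts by which the individual transitions violate detailed balance [Eq.~(\ref{main})]. For a three-level molecule with purely radiative damping this gives $\chi_{\rm EO}$ in closed form [Eq.~(\ref{rad})]. From these results we deduce that the EOE vanishes for all molecules precisely when the baths are thermal at a common temperature. The radiative result of Ref.~\cite{ab} is the case of zero temperature.

The origin of the effect is most easily seen in a model that can be solved exactly. Consider a molecule with a ground state $g$, finitely many nondegenerate excited states $n$, and real dipole matrix elements $\bm d_{mn}$. Let the Hamiltonian of the perturbers depend only on whether the molecule is excited:
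\begin{equation}
H=|g\rangle\langle g|\,H_g+\sum_{n\neq g}|n\rangle\langle n|\,(\omega_{ng}+H_e).
\label{model}
\end{equation}
The bath need not be Gaussian, and $H_e-H_g$ need not be small. The exact eigenstates are $|g,\xi\rangle$ and $|n,\zeta\rangle$, where $\xi$ and $\zeta$ label eigenstates of $H_g$ and $H_e$. We allow any stationary mixture of them, with weights $p_{g\xi}$ and $p_{n\zeta}$. The absorption and emission line shapes of the transition $g\leftrightarrow n$ are then
\begin{equation}
\begin{aligned}
I_n^{\rm abs}(\nu)&=\sum_{\xi\zeta}p_{g\xi}\,|\langle\xi|\zeta\rangle|^2\,\delta(\Omega_{n\zeta,g\xi}-\nu),\\
I_n^{\rm em}(\nu)&=\sum_{\xi\zeta}p_{n\zeta}\,|\langle\xi|\zeta\rangle|^2\,\delta(\Omega_{n\zeta,g\xi}-\nu),
\end{aligned}
\label{shapes}
\end{equation}
where $\Omega$ denotes a difference of exact energies. The bath is taken to be infinite, so that the sums are integrals, and we assume that the line shapes are continuous near $\nu=0$.

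Let the static field be switched on as $e^{st}$, and let the optical frequency $\omega$ have a positive imaginary part $\eta$. Since molecule and bath together form a closed system, the usual sum over states \cite{boyd} applies without any damping constants. We label the exact eigenstates by $u,v,w$, and put $\omega'=\omega+is$ and $T_{uvw}=\bm d_{uv}\cdot(\bm d_{vw}\times\bm d_{wu})$. The six orderings of the three fields give
\begin{align}
\frac{6\chi_{\rm EO}}{N}=\lim_{s\to0}\sum_{uvw}p_uT_{uvw}\Big[
&\frac{1}{(\Omega_{vu}-\omega')(\Omega_{wu}-is)}
-\frac{1}{(\Omega_{vu}-\omega')(\Omega_{wu}-\omega)}\nonumber\\
-&\frac{1}{(\Omega_{vu}+\omega)(\Omega_{wu}-is)}
+\frac{1}{(\Omega_{vu}+is)(\Omega_{wu}-\omega)}\nonumber\\
+&\frac{1}{(\Omega_{vu}+\omega)(\Omega_{wu}+\omega')}
-\frac{1}{(\Omega_{vu}+is)(\Omega_{wu}+\omega')}\Big].
\label{six}
\end{align}
Here $T_{uvw}$ vanishes unless three different molecular levels are involved. When it does not vanish, it is the molecular triple product multiplied by $|\langle\xi|\zeta\rangle|^2$, or by unity if all three levels are excited. It is therefore antisymmetric in its indices, and $\sum p_u|T_{uvw}|$ is finite.

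We may replace $\omega'$ by $\omega$ in Eq.~(\ref{six}). The error in each term is at most a constant times $s$ or $s/|\Omega\pm is|$, and so its sum tends to zero by dominated convergence. The second and fifth terms are then symmetric in $v$ and $w$, and they drop out. On interchanging $v$ and $w$ in the fourth and sixth terms we obtain
\begin{equation}
\frac{6\chi_{\rm EO}}{N}=\lim_{s\to0}\sum_{uvw}p_uT_{uvw}
\left[\frac1{\Omega_{wu}-is}-\frac1{\Omega_{wu}+is}\right]\frac{2\omega}{\Omega_{vu}^2-\omega^2}.
\label{shell}
\end{equation}
The square bracket, which takes the place of Eq.~(\ref{bracket}), tends to $2\pi i\,\delta(\Omega_{wu})$. Two kinds of term survive. In the first, $u=(g,\xi)$ and $w=(n,\zeta)$. In the second these two states are interchanged, which reverses the sign of $T_{uvw}$. In both cases $v=(m,\zeta)$, and $\Omega_{vu}=\omega_{mn}$ on the energy shell. Hence
\begin{equation}
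\chi_{\rm EO}=\frac{2\pi iN\omega}{3}\sum_{m,n\neq g}
\frac{\bm d_{gm}\cdot(\bm d_{mn}\times\bm d_{ng})}{\omega_{mn}^2-\omega^2}
\left[I_n^{\rm abs}(0)-I_n^{\rm em}(0)\right].
\label{exact}
\end{equation}
This result is exact. It shows that the EOE is determined by the net absorption at zero photon frequency. In thermal equilibrium $p_{g\xi}=p_{n\zeta}$ on the energy shell, and the two line shapes cancel, as the Onsager relation requires.

Equation~(\ref{exact}) can be applied to the collision model of Ref.~\cite{ab}. There the molecule is in its ground state, and the transition frequency carries a classical Gaussian noise with $\langle f(t)f(0)\rangle=f_0^2e^{-\Gamma|t|}$. We take this noise to be common to the excited levels. It is produced by an oscillator bath of the form (\ref{bath}) below, and is thus a special case of Eq.~(\ref{model}). The line shape is Kubo's \cite{kubo},
\begin{equation}
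I_n^{\rm abs}(0)=\frac1\pi\,{\rm Re}\int_0^\infty dt\,e^{-i\omega_{ng}t}\phi(t),\qquad
\phi(t)=\exp\Big[-\frac{f_0^2}{\Gamma^2}\big(\Gamma t-1+e^{-\Gamma t}\big)\Big].
\end{equation}
All derivatives of $\phi$ are integrable on $t\geq0$, and $\phi'(0)=0$, $\phi'''(0)=f_0^2\Gamma$. Only odd derivatives contribute to the real part under repeated integration by parts. Thus, for fixed $f_0$ and $\Gamma$,
\begin{equation}
I_n^{\rm abs}(0)=\frac{f_0^2\,\Gamma}{\pi\,\omega_{ng}^4}+O(\omega_{ng}^{-6}).
\label{tail}
\end{equation}
The effect is small as a power of $\omega_{ng}$. The exponentially small estimate results from keeping only the $t^2$ term in the exponent of $\phi$, whereas the far wing is set by the $t^3$ term. There is no conflict with the Onsager relation: a classical noise acts as a bath at infinite temperature, and a molecule in its ground state is not in equilibrium with it.

We now turn to general damping mechanisms, which may also transfer population. Let
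\begin{equation}
H=H_M+H_B-\lambda V,\qquad H_M=H_0-\bm d\cdot\bm E,\qquad V=\sum_aQ_aB_a .
\label{ham}
\end{equation}
We make three assumptions.

(i) The molecule has finitely many nondegenerate levels, and $H_0$, $d_i$ and the $Q_a$ are real symmetric matrices. The latter condition expresses time-reversal invariance. From now on, matrix elements and the frequencies $\omega_{mn}=\varepsilon_m-\varepsilon_n$ refer to the real eigenbasis of $H_M$, which includes the static field.

(ii) The finitely many $B_a$ are independent stationary Gaussian fields of zero mean. Their free correlation functions $C_a(t)=\langle B_a(t)B_a(0)\rangle$ satisfy $\int dt\,(1+|t|)|C_a(t)|<\infty$. Their spectra $S_a(\nu)=\int dt\,e^{i\nu t}C_a(t)$ are otherwise arbitrary.

(iii) The rate equations with the golden-rule rates $\lambda^2(Q^a_{mn})^2S_a(\omega_{mn})$ for $m\to n$ have a unique stationary solution $p_m$ at $\bm E=0$, and hence at small $\bm E$.

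The violation of detailed balance on the transition $m\leftrightarrow n$ by bath $a$ is measured by
\begin{equation}
F^a_{mn}=p_mS_a(\omega_{mn})-p_nS_a(\omega_{nm}),
\label{F}
\end{equation}
and $\lambda^2(Q^a_{mn})^2F^a_{mn}$ is the net probability current from $m$ to $n$. All averages below refer to the long-time limit of the coupled system. We use only its invariance under time translation, so a limit of time averages serves equally well.

A Gaussian bath acts on the molecule only through $C_a(t)$. It may therefore be represented \cite{araki} by oscillators of both signs of frequency, initially in their vacuum state:
\begin{equation}
H_B=\sum_a\int d\nu\,\nu\,c_{a\nu}^\dagger c_{a\nu},\qquad
B_a=b_a+b_a^\dagger,\qquad b_a=\int d\nu\,\sqrt{S_a(\nu)/2\pi}\;c_{a\nu}.
\label{bath}
\end{equation}
Integration of the Heisenberg equation for $c_{a\nu}$ gives
\begin{equation}
b_a(t)=b_a^{\rm in}(t)+i\lambda\int_{-\infty}^tds\,C_a(t-s)\,Q_a(s),
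\label{inout}
\end{equation}
where the free part $b_a^{\rm in}$ annihilates the state. Each $c_{a\nu}(t')$ commutes with any molecular operator $O(t')$ taken at the same time, and therefore
\begin{equation}
[b_a^{\rm in}(t),O(t')]=-i\lambda\int_{-\infty}^{t'}ds\,C_a(t-s)\,[Q_a(s),O(t')].
\label{comm}
\end{equation}

These two equations allow us to control the errors. In an average of a product of molecular operators and fields, we substitute Eq.~(\ref{inout}) and move each $b^{\rm in}$ to the right and each $b^{{\rm in}\dagger}$ to the left. Each field is then either contracted with another field, or replaced by $\lambda$ times an integral of molecular operators with an integrable weight. Molecular operators are bounded, and so two rules hold uniformly in all the time arguments. An average that contains one field is $O(\lambda)$. An average that contains two fields, $B_a(t)$ standing to the left of $B_b(t')$, equals $\delta_{ab}C_a(t-t')$ times the average without them, plus $O(\lambda^2)$.

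The first rule has two consequences. For $\sigma_{mn}=|m\rangle\langle n|$ we have $\dot\sigma_{mn}=i\omega_{mn}\sigma_{mn}-i\lambda[V,\sigma_{mn}]$. Hence the stationary coherences are $O(\lambda^2)$. Moreover, replacing $\sigma_{mn}(t)$ by $e^{i\omega_{mn}t}\sigma_{mn}(0)$ in an average of molecular operators causes an error $O(\lambda^2|t|)$.

Equation~(\ref{inout}) also gives the exact relation
\begin{equation}
\langle OB_a\rangle=i\lambda\int_0^\infty ds\,
\big[C_a(s)\langle OQ_a(-s)\rangle-C_a(-s)\langle Q_a(-s)O\rangle\big].
\end{equation}
In the integrand we use the free evolution and discard the coherences; the resulting error is integrable by assumption (ii). If the matrix $O$ is antisymmetric, $O_{nm}=-O_{mn}$, the two terms join into an integral over all $s$, and
\begin{equation}
\langle OB_a\rangle=i\lambda\sum_{mn}\langle\sigma_{mm}\rangle S_a(\omega_{mn})\,Q^a_{mn}O_{mn}+O(\lambda^3).
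\label{OB0}
\end{equation}
Stationarity of $\langle\sigma_{nn}\rangle$ means that $\sum_a\langle[Q_a,\sigma_{nn}]B_a\rangle=0$. By Eq.~(\ref{OB0}), the exact populations then satisfy the stationary rate equations with a relative error $O(\lambda^2)$. Assumption (iii) gives $\langle\sigma_{mm}\rangle=p_m+O(\lambda^2)$, so that for antisymmetric $O$
\begin{equation}
\langle OB_a\rangle=i\lambda\sum_{m<n}F^a_{mn}Q^a_{mn}O_{mn}+O(\lambda^3).
\label{OB}
\end{equation}

We can now calculate the polarizability, which is $\alpha_{ij}=G(d_i,d_j)$ with
\begin{equation}
G(X,Y)=i\int_0^\infty dt\,e^{i\omega t}\langle[X(t),Y(0)]\rangle .
\end{equation}
We use the equation of motion once on each argument, as in the memory-function method \cite{gotze}. Define the matrices $d_i^\pm$ by
\begin{equation}
(d_i^\pm)_{mn}=\frac{(d_i)_{mn}}{\omega_{mn}\pm\omega}.
\end{equation}
They satisfy $[H_M,d_i^\pm]\pm\omega d_i^\pm=d_i$ and $(d_i^+)^T=-d_i^-$. Integration by parts, together with stationarity, gives
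\begin{equation}
\begin{aligned}
G(d_i,Y)&=-\langle[d_i^+,Y]\rangle+\lambda\,G([V,d_i^+],Y),\\
G(X,d_j)&=\langle[X,d_j^-]\rangle+\lambda\,G(X,[V,d_j^-]).
\end{aligned}
\end{equation}
Applying these relations in the two possible orders and averaging the results, we find the exact identity
\begin{equation}
\alpha_{ij}=\langle A_{ij}\rangle+\lambda\sum_a\langle D^a_{ij}B_a\rangle+\lambda^2G([V,d_i^+],[V,d_j^-]),
\label{three}
\end{equation}
where
\begin{equation}
\begin{aligned}
A_{ij}&=\tfrac12\big([d_i,d_j^-]-[d_i^+,d_j]\big),\\
D^a_{ij}&=\tfrac12\big([[Q_a,d_i^+],d_j^-]+[[Q_a,d_j^-],d_i^+]\big).
\end{aligned}
\label{AD}
\end{equation}

Consider first the last term of Eq.~(\ref{three}). With $K_i=[Q_a,d_i^+]$ we have $[Q_a,d_j^-]=K_j^T$. By the second rule, the commutator that appears in $G$ is a sum over $a$ of
\begin{equation}
\sum_{mn}p_m\big[C_a(t)e^{i\omega_{mn}t}(K_i)_{mn}(K_j)_{mn}
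-C_a(-t)e^{-i\omega_{mn}t}(K_i)_{nm}(K_j)_{nm}\big],
\label{force}
\end{equation}
up to errors $O(\lambda^2)$ and $O(\lambda^2t\,|C_a(t)|)$. The expression (\ref{force}) is symmetric in $i$ and $j$. The last term of Eq.~(\ref{three}) therefore contributes only $O(\lambda^4(1+\eta^{-1}))$ to $\alpha_{ij}-\alpha_{ji}$.

For the other two terms we note that $A_{ij}^T=A_{ji}$ and $(D^a_{ij})^T=D^a_{ji}$. Thus $A_{ij}-A_{ji}$ and $D^a_{ij}-D^a_{ji}$ are antisymmetric matrices. For given $i$ and $j$, define
\begin{equation}
Z_{mn}=\frac{(A_{ij}-A_{ji})_{mn}}{\omega_{mn}}\quad(m\neq n),\qquad Z_{nn}=0,
\end{equation}
and
\begin{equation}
M^a=D^a_{ij}-D^a_{ji}+[Q_a,Z].
\label{M}
\end{equation}
The matrix $Z$ is symmetric, so $M^a$ is antisymmetric. Since $[H_M,Z]=A_{ij}-A_{ji}$, the stationarity of $\langle Z\rangle$ gives $\langle A_{ij}-A_{ji}\rangle=\lambda\langle[V,Z]\rangle$. The first two terms of Eq.~(\ref{three}) thus contribute exactly $\lambda\sum_a\langle M^aB_a\rangle$ to $\alpha_{ij}-\alpha_{ji}$. Equation~(\ref{OB}) now yields our general result,
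\begin{equation}
\alpha_{ij}-\alpha_{ji}=i\lambda^2\sum_a\sum_{m<n}F^a_{mn}\,Q^a_{mn}M^a_{mn}(\omega)
+O\big(\lambda^4(1+\eta^{-1})\big).
\label{main}
\end{equation}
The matrices $M^a$ depend only on molecular quantities. The baths enter only through the $F^a_{mn}$, and no level shifts appear. No Markov or rotating-wave approximation has been made.

The constant in the error term is independent of $\lambda$, of $\eta$ and of the small field $\bm E$, provided that $\omega$ stays away from zero and from the $\omega_{mn}$. We may thus choose $\eta$ large compared with the damping rates but small compared with the detunings, and evaluate the first term at real $\omega$. In what follows, $\chi_{\rm EO}$ denotes the coefficient obtained by inserting this term in Eq.~(\ref{def}). If it is nonzero, then at fixed $\eta$ it dominates the antisymmetric part of $\chi_{ij}$ for $\lambda^2\ll E\ll1$ in molecular units.

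Equation~(\ref{main}) also limits the effect near equilibrium. The rate of entropy production of the rate equations is \cite{schnakenberg}
\begin{equation}
\dot\Sigma=\lambda^2\sum_a\sum_{m<n}(Q^a_{mn})^2F^a_{mn}\ln\frac{p_mS_a(\omega_{mn})}{p_nS_a(\omega_{nm})}.
\end{equation}
As in the classical problem \cite{vanvu}, we combine the Cauchy--Schwarz inequality with $(x-y)^2\leq\frac12(x+y)(x-y)\ln(x/y)$. For the leading term of Eq.~(\ref{main}) this gives
\begin{equation}
|\alpha_{ij}-\alpha_{ji}|^2\leq\frac{\lambda^2\dot\Sigma}{2}\sum_a\sum_{mn}p_mS_a(\omega_{mn})\,|M^a_{mn}|^2 .
\end{equation}

It is natural to ask whether the currents in Eq.~(\ref{main}) can survive the orientational average when the damping is purely radiative and the radiation singles out no direction. To answer this question we consider the simplest chiral molecule. It has three levels, $\varepsilon_1<\varepsilon_2<\varepsilon_3$, and three perpendicular transition moments of equal size:
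\begin{equation}
d_x=\mu(\sigma_{23}+\sigma_{32}),\qquad d_y=\mu(\sigma_{31}+\sigma_{13}),\qquad d_z=\mu(\sigma_{12}+\sigma_{21}).
\label{mol}
\end{equation}
Its mirror image has the opposite sign of $\mu$. A field $E$ along $z$ leaves the energies unchanged to first order, and turns the states $|1\rangle$ and $|2\rangle$ into $|1\rangle+\theta|2\rangle$ and $|2\rangle-\theta|1\rangle$, with $\theta=\mu E/\omega_{21}$. In the new basis, $d_x-\theta d_y$ and $d_y+\theta d_x$ have the forms given for $d_x$ and $d_y$ in Eq.~(\ref{mol}). This rotation of the axes does not change $\alpha_{xy}-\alpha_{yx}$, so we may continue to use those forms.

Put $L_{mn}=(\omega_{mn}^2-\omega^2)^{-1}$. For any coupling operator $Q$ that does not connect level 3 with the other two levels, Eq.~(\ref{AD}) gives
\begin{equation}
\begin{aligned}
(A_{xy}-A_{yx})_{12}&=-\mu^2\omega\,(L_{13}+L_{23}),\\
(D_{xy}-D_{yx})_{12}&=-\mu^2\omega\,(\omega_{13}+\omega_{23})L_{13}L_{23}\,(Q_{11}+Q_{22}-2Q_{33}).
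\end{aligned}
\end{equation}
We have $[Q,Z]_{12}=(Q_{11}-Q_{22})Z_{12}$ and $(\omega_{13}+\omega_{23})L_{13}L_{23}=(L_{23}-L_{13})/\omega_{12}$. Equation~(\ref{M}) then becomes
\begin{equation}
M_{12}=-\frac{2\mu^2\omega}{\omega_{12}}\big[(Q_{11}-Q_{33})L_{23}-(Q_{22}-Q_{33})L_{13}\big].
\label{M12}
\end{equation}

For radiative damping in isotropic, unpolarized, chaotic light with occupation number $\bar n(\nu)$, the coupling operators are $Q_a=d_a$ with $a=x,y,z$. The three spectra are equal, and for $\nu>0$
\begin{equation}
\lambda^2S(\nu)=\frac{4\nu^3}{3c^3}\,[1+\bar n(\nu)],\qquad
\lambda^2S(-\nu)=\frac{4\nu^3}{3c^3}\,\bar n(\nu).
\end{equation}
A smooth, positive, even cutoff factor is understood, and $\bar n$ is taken to be smooth enough for assumption (ii). Because the spectra are equal, the $Q_a$ may be rotated together with the axes.

For $Q=d_x$ the matrix $M$ is built from two factors $d_x$ and one factor $d_y$. It therefore connects only the levels 1 and 3, whereas $Q$ connects only 2 and 3. This channel contributes nothing to Eq.~(\ref{main}), and the same holds for $Q=d_y$. For $Q=d_z$ we have $Q_{12}=\mu$, $Q_{11}=-Q_{22}=2\theta\mu$ and $Q_{33}=0$. Equations~(\ref{main}) and (\ref{M12}) then give
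\begin{equation}
\alpha_{xy}-\alpha_{yx}=4iJ\mu^3E\,\omega\,\frac{L_{13}+L_{23}}{\omega_{12}^2},
\end{equation}
where $J=\lambda^2\mu^2F_{12}$ is the zero-field current around the cycle $1\to2\to3\to1$. The other two field directions follow by cyclic permutation, under which $J$ is unchanged. Hence
\begin{equation}
\chi_{\rm EO}=\frac{2i}{3}NJ\mu^3\omega
\left[\frac{L_{13}+L_{23}}{\omega_{12}^2}+\frac{L_{12}+L_{13}}{\omega_{23}^2}+\frac{L_{12}+L_{23}}{\omega_{13}^2}\right].
\label{rad}
\end{equation}
The square bracket is a rational function of $\omega$ that is positive on the imaginary axis. It can vanish only at isolated frequencies.

Let $W_{mn}=\lambda^2\mu^2S(\omega_{mn})$ be the rate for $m\to n$, and let $r=\bar n/(1+\bar n)$. Solving the three rate equations, we obtain
\begin{equation}
J=\frac{W_{21}W_{32}W_{31}}{\Delta}\,\big[r(\omega_{21})\,r(\omega_{32})-r(\omega_{31})\big],
\label{J}
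\end{equation}
where $\Delta>0$ is the sum of $W_{21}W_{31}+W_{23}W_{31}+W_{32}W_{21}$ and its two cyclic permutations. For example, weak light that overlaps only the transition $1\to3$ gives $J\simeq-W_{13}W_{32}/(W_{31}+W_{32})$. Apart from its sign, this is the rate of cascade decay through level 2. Radiative damping alone then produces an EOE, although the molecule has no permanent dipole moment and the light is isotropic and unpolarized.

Suppose next that the molecule also suffers dephasing collisions, described by a Gaussian bath with spectrum $S_c$ and an operator $Q=\sum_nq_n\sigma_{nn}$ that is diagonal at zero field. A field along $z$ produces $Q_{12}=(q_1-q_2)\mu E/\omega_{12}$. By Eq.~(\ref{M12}), the collisions contribute
\begin{equation}
-2i\lambda^2\mu^3E\,\omega\,h_{12}\,(q_1-q_2)\big[(q_1-q_3)L_{23}-(q_2-q_3)L_{13}\big]
\end{equation}
to $\alpha_{xy}-\alpha_{yx}$, where $h_{mn}=F^c_{mn}/\omega_{mn}^2$. For $Q=\sigma_{11}$ the cyclic sum gives
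\begin{equation}
\chi_{\rm EO}^{\rm coll}=\frac i3N\lambda^2\mu^3\omega\,L_{23}\,(h_{13}-h_{12}).
\label{coll}
\end{equation}
This agrees with the weak-coupling limit of the independently derived Eq.~(\ref{exact}), in which $2\pi[I_n^{\rm abs}(0)-I_n^{\rm em}(0)]\to\lambda^2h_{1n}$.

We can now state the condition for the absence of the effect. {\it For the radiation and collision baths just described, $\chi_{\rm EO}(\omega)$ vanishes identically for every molecule and every dephasing operator if and only if there is a single $\beta$, with $0<\beta\leq\infty$, such that for all $\nu>0$}
\begin{equation}
\bar n(\nu)=\frac1{e^{\beta\nu}-1},\qquad S_c(-\nu)=e^{-\beta\nu}S_c(\nu).
\label{kms}
\end{equation}
If Eq.~(\ref{kms}) holds, the Boltzmann distribution over the levels of $H_M$ makes every $F^a_{mn}$ zero at every field strength. The leading term of Eq.~(\ref{main}) then vanishes.

To prove the converse we need only the molecules (\ref{mol}). Take first the dephasing operator to be zero. Equations~(\ref{rad}) and (\ref{J}) require $r(\nu+\nu')=r(\nu)r(\nu')$ for all positive $\nu$ and $\nu'$. The function $r$ is continuous, with $0\leq r<1$. If it vanishes at some $\nu_0$, it vanishes at every $\nu_0/2^k$ and hence everywhere, so that $\beta=\infty$. Otherwise $\ln r$ is additive and continuous, and $r=e^{-\beta\nu}$ with $\beta>0$. The radiation is therefore Planckian.

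Now include the collisions. They cause transitions only at rates of order $E^2$. The populations thus retain their Boltzmann values to first order in $E$, and the radiative $F^a_{mn}$ do not contribute to $\chi_{\rm EO}$. Equation~(\ref{coll}) and its analogs for $Q=\sigma_{22}$ and $Q=\sigma_{33}$ require $h_{12}=h_{13}$, $h_{23}=h_{21}$ and $h_{31}=h_{32}$. Since $h_{mn}=-h_{nm}$, it follows that $h_{12}=h_{13}=h_{23}=-h_{12}$, so that $F^c_{12}=0$. The frequency $\omega_{21}$ is arbitrary, and the second of Eqs.~(\ref{kms}) follows. This completes the proof.

The result is an optical counterpart of the known connection between quantum detailed balance and the Kubo--Martin--Schwinger condition \cite{kfgv}. The additional point is that every departure from Eq.~(\ref{kms}) appears, for some molecule, in the single pseudoscalar $\chi_{\rm EO}$. Because the error in Eq.~(\ref{main}) is controlled, higher orders cannot remove this effect when the damping is sufficiently weak.

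In conclusion, whether damping can produce an EOE in a chiral isotropic medium is decided by detailed balance, for radiative and collisional damping alike. Equation~(\ref{main}) gives the effect for Gaussian baths of arbitrary spectrum at weak coupling, and Eq.~(\ref{exact}) gives it for the dephasing model (\ref{model}) at any coupling. The radiative effect (\ref{rad}) is smaller than a typical second-order susceptibility by a factor of order $J/\omega_{mn}$, and we do not suggest that it is easy to observe. We have not treated degenerate levels or molecular rotation. Within these limits, the results also provide a test for approximate relaxation models: a model that predicts a nonzero $\chi_{\rm EO}$ describes a medium in which probability currents are flowing, and it cannot represent a sample in thermal equilibrium.

\end{document}
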